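\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage[margin=1.1in]{geometry}

\def\ga{\gamma}
\def\om{\omega}
\def\si{\sigma}
\def\ep{\epsilon}
\def\pa{\partial}
\def\les{\lesssim}
\def\Lb{\underline{L}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\N{\mathcal{N}^{-}(q)}
\def\J{\mathcal{J}^{-}(q)}
\newcommand{\nabb}{\slashed{\nabla}}
\newcommand{\divs}{\operatorname{div}_{S}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{A short proof of pointwise decay for defocusing wave equations in $\mathbb{R}^{1+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yang's pointwise decay theorem for large solutions of the defocusing semilinear wave equation in $\R^{1+3}$ with power $2<p<5$. It consists of one energy identity, one integral over a backward light cone, and H\"older's inequality. All powers and all regions of spacetime are treated together, without conformal compactification. For $p\leq\frac{1+\sqrt{17}}{2}$ the proof gives a faster decay rate, which lowers the exponent for energy scattering from $2.3542$ to $\frac73$.
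\end{abstract}
\maketitle

\section{Introduction}

We consider real solutions of the defocusing wave equation
\begin{equation}
\label{eq:NLW}
\Box\phi=|\phi|^{p-1}\phi,\quad \phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{equation}
in $\R^{1+3}$, where $\Box=-\pa_t^2+\Delta$ and $2<p<5$. The question is how fast they decay when the data are large.

Global classical solutions go back to J\"orgens \cite{Jorgens}. For $3\leq p<5$ the conformal energy is bounded, and pointwise decay was proved by Strauss \cite{Strauss} and sharpened by von Wahl \cite{Wahl} and Bieli--Szpak \cite{BS}. Pecher \cite{Pecher} reached $p>\frac{1+\sqrt{13}}{2}$ by allowing the conformal energy to grow. Yang \cite{Yang} then proved decay for every $p>2$, at the linear rate when $p>\frac{1+\sqrt{17}}{2}$, under weaker assumptions on the data. The range $1<p\leq 2$, which we do not consider, is studied in the second theorem of \cite{Yang} and by Wei--Yang \cite{WY}.

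To our knowledge the argument in \cite{Yang} is the only earlier proof of its main theorem. It takes a spacetime bound from the companion paper \cite{Yang2}, solves the problem outside a hyperboloid, compactifies the inside conformally, and solves a second nonlinear problem there. Four integration lemmas are needed, and large and small powers are handled separately. Our purpose is to give a direct proof.

As in \cite{Yang}, the data are measured by
\[
\cE_{k,\ga}=\sum_{l\leq k}\int_{\R^3}(1+|x|)^{\ga+2l}\big(|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2\big)dx+\int_{\R^3}(1+|x|)^{\ga}|\phi_0|^{p+1}dx.
\]
By time reversal we may restrict attention to $t\geq 0$.

\begin{Thm}
\label{thm:main}
Let $2<p<5$ and $1<\ga<\min\{2,p-1\}$, and suppose that $\cE_{1,\ga}$ is finite. Then \eqref{eq:NLW} has a global solution, which obeys the following bounds.
\begin{itemize}
\item[1.] If $(p-1)(\ga+1)>4$, then
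\[
|\phi(t,x)|\leq C\sqrt{\cE_{1,\ga}}\,(1+t+|x|)^{-1}(1+|t-|x||)^{-\frac{\ga-1}{2}}.
\]
\item[2.] If $(p-1)(\ga+1)\leq 4$, then for every $0\leq\beta<\frac{\ga}{5-p}$,
\[
|\phi(t,x)|\leq C\sqrt{\cE_{1,\ga}}\,(1+t+|x|)^{-\beta}(1+|t-|x||)^{-\beta}.
\]
\end{itemize}
The constant $C$ depends only on $p$, $\ga$, $\cE_{0,\ga}$ and, in the second case, $\beta$.
\end{Thm}

The rate in the second case improves the scattering result of \cite{Yang}, which requires $p>p_*$ with $2.3541<p_*<2.3542$.

\begin{Cor}
\label{cor:scattering}
If in addition $2\ga>5-p$, then $\phi\in L^p_tL^{2p}_x$ and the solution scatters in $\dot H^1\times L^2$. In particular this holds whenever $\frac73<p<5$ and $\cE_{1,p-1}$ is finite.
\end{Cor}

\begin{Remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{Yang}, including the dependence of the constant. The first case is the same statement, since its hypotheses amount to $\frac{1+\sqrt{17}}{2}<p<5$ and $\max\{\frac{4}{p-1}-1,1\}<\ga<\min\{p-1,2\}$. For $2<p\leq\frac{1+\sqrt{17}}{2}$ and $1<\ga<p-1$, the estimate in \cite{Yang} is
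\begin{equation}
\label{eq:Yang}
|\phi(t,x)|\leq C\sqrt{\cE_{1,\ga}}\,(1+t+|x|)^{-\alpha_p\ga}(1+|t-|x||)^{-\frac{\ga}{p+1}},\qquad \alpha_p=\frac{3+(p-2)^2}{(p+1)(5-p)}.
\end{equation}
In this range $(p-1)(\ga+1)<p(p-1)\leq4$, and
\[
\frac1{5-p}-\alpha_p=\frac{(p-2)(3-p)}{(p+1)(5-p)}>0,\qquad \alpha_p-\frac1{p+1}=\frac{(p-1)(p-2)}{(p+1)(5-p)}>0.
\]
So \eqref{eq:Yang} follows from the second case with $\beta=\alpha_p\ga$.
\end{Remark}

Let us explain the proof. Its outline is that of \cite{Yang}, which in turn draws on Eardley--Moncrief \cite{EM}. One bounds a weighted flux of $|\phi|^{p+1}$ through backward light cones, and interpolates in the representation formula between this flux and a weighted supremum of $\phi$. The simplification comes from two changes.

The first is the multiplier. Write $r=|x|$, $L=\pa_t+\pa_r$ and $\Lb=\pa_t-\pa_r$. The multiplier in \cite{Yang} is a fractional conformal field of the kind used by Lindblad--Sterbenz \cite{LS}. For $p<3$ its bulk term has the wrong sign near the axis $r=0$, and this is why \cite{Yang2} is needed. We apply instead
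\[
X=\big(1+r+\max\{t,r\}\big)^{\ga}L+c\,(1+|t-r|)^{\ga}\Lb,\qquad 0<c\ll1,
\]
to $r\phi$. Outside the light cone its first part is essentially the field $r^\ga L$ of Dafermos--Rodnianski \cite{DR}. Inside it is essentially $(t+r)^\ga L$, a weight that appears with $\ga<1$ and $p\geq3$ in Shen's weighted Morawetz estimates \cite{Shen}. Because $t+r\geq 2r$ inside the cone, the bulk term of the first part is positive for all $\ga<\min\{2,p-1\}$, and it absorbs that of the second part. The resulting term on the axis also has a good sign. Wei--Yang \cite{WY} earlier found a different, non-radial multiplier with nonnegative bulk term and used it directly on backward cones. Their estimate is stated for $p\leq2$ and requires $\cE_{0,2}<\infty$, which is not available here.

The second change concerns the integral left over by H\"older's inequality. We write it in null coordinates, as in John's work \cite{John}. The weight in the flux has two elementary lower bounds, and their geometric mean separates the variables. The integral is therefore bounded by a product of two one-dimensional integrals, wherever the vertex of the cone lies. The two cases of Theorem \ref{thm:main} correspond to the two ends of the range of one H\"older exponent.

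Section \ref{sec:prelim} fixes notation and proves the linear estimate. The flux bound is proved in Section \ref{sec:flux} and the integration lemma in Section \ref{sec:int}. Section \ref{sec:proof} combines them. The only nonlinear result we quote is local existence for smooth data.

\section{Preliminaries and notations}
\label{sec:prelim}

Throughout, $p$ and $\ga$ are as in Theorem \ref{thm:main}. Let $\om=x/r$, and let $\nabb$ and $\divs$ be the gradient and divergence on the spheres of constant $t$ and $r$. We set
\[
u=t-r,\quad v=t+r,\quad u_+=1+|u|,\quad v_+=1+v,
\]
so that $u_+\leq v_+$. The notation $A\les B$ means $A\leq CB$, where $C$ depends only on $p$, $\ga$ and the exponents $a,b,k$ of Section \ref{sec:int}. It never depends on the data.

For $q=(t_0,x_0)$ let $\J=\{0\leq t\leq t_0-|x-x_0|\}$, and let $\N$ be its lateral boundary, parametrized by $x$. On $\N$ we define
\[
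\rho=|x-x_0|=t_0-t,\quad n=\frac{x-x_0}{\rho},\quad \tau=\om\cdot n,\quad d\mu=\frac{dx}{\rho}.
\]
If $\phi^{lin}$ is the free wave with data $(\phi_0,\phi_1)$, the representation formula reads
\begin{equation}
\label{eq:rep}
\phi(q)=\phi^{lin}(q)-\frac1{4\pi}\int_{\N}|\phi|^{p-1}\phi\,d\mu.
\end{equation}
By a solution we mean a continuous function satisfying \eqref{eq:rep}. Solutions are unique, by Gronwall's inequality on each $\J$.

Until the second step of Section \ref{sec:proof}, the data belong to $C_c^\infty(\R^3)$. The nonlinearity is $C^2$, so the classical local theory (\cite{Jorgens}, \cite[Chapter I]{Sogge}) gives a $C^2$ solution on a maximal strip $[0,T_*)\times\R^3$. It has bounded support on each smaller strip, and it is unbounded if $T_*<\infty$.

We also use Hardy's inequality
\begin{equation}
\label{eq:Hardy}
\int_{\R^3}(1+r)^\ga r^{-2}\phi_0^2\,dx\leq4\int_{\R^3}(1+r)^\ga|\nabla\phi_0|^2dx,
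\end{equation}
obtained by integrating $\pa_r(r(1+r)^\ga\phi_0^2)$ along rays. It is valid whenever $\cE_{0,\ga}<\infty$, because $\phi_0\in L^{p+1}$ excludes a nonzero limit at infinity. The following linear estimate is well known, and we include a proof for completeness.

\begin{Lem}
\label{lem:lin}
We have $|\phi^{lin}|\les\sqrt{\cE_{1,\ga}}\;v_+^{-1}u_+^{-\frac{\ga-1}{2}}$.
\end{Lem}
\begin{proof}
Fix $(t,x)$, and let $\bar f(\lambda)$ be the mean of $f$ over the sphere $|y-x|=\lambda$. Kirchhoff's formula is $\phi^{lin}(t,x)=\pa_t(t\bar\phi_0(t))+t\bar\phi_1(t)$. Since $(\lambda\bar\phi_0)''=\lambda\overline{\Delta\phi_0}$ and $|\bar\phi_1'|\leq\overline{|\nabla\phi_1|}$, integration from $t$ to $\infty$ gives
\[
|\phi^{lin}(t,x)|\leq\frac1{4\pi}\int_{|y-x|\geq t}\frac{|\Delta\phi_0(y)|+|\nabla\phi_1(y)|}{|y-x|}\,dy.
\]
Only the data near the sphere $|y-x|=t$ affect $\phi^{lin}(t,x)$, and $|y|\geq|u|$ on that sphere. When $|u|\geq1$ we may therefore multiply the data by a cutoff at scale $|u|$ that vanishes for $|y|\leq|u|/4$ and equals $1$ for $|y|\geq|u|/2$. By \eqref{eq:Hardy}, this increases $\cE_{1,\ga}$ by at most a constant factor. So in all cases we may assume $1+|y|\geq u_+/4$ on the support of the data, and the Cauchy--Schwarz inequality yields
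\[
|\phi^{lin}(t,x)|^2\les\cE_{1,\ga}\int_{|y-x|\geq t,\ 1+|y|\geq u_+/4}|y-x|^{-2}(1+|y|)^{-\ga-2}\,dy.
\]
The region $|y-x|\geq v_+/4$ contributes $\les v_+^{-2}u_+^{1-\ga}$, as $\ga>1$. In the remaining region $t\leq|y-x|\leq v_+/4$, so $1+|y|\geq v_+-t-|y-x|\geq v_+/2$. Its contribution is $\les v_+^{-\ga-1}\leq v_+^{-2}u_+^{1-\ga}$.
\end{proof}

\section{A weighted energy estimate through backward light cones}
\label{sec:flux}

Define on $\N$ the weight
\[
W=\rho\,\big((1+\tau)v_+^\ga+(1-\tau)u_+^\ga\big).
\]

\begin{Prop}
\label{prop:flux}
For every $q=(t_0,x_0)$ with $0\leq t_0<T_*$,
\begin{equation}
\label{eq:flux}
\int_{\N}W|\phi|^{p+1}d\mu+\iint_{\J}v_+^{\ga-1}|\phi|^{p+1}dxdt\les\cE_{0,\ga}.
\end{equation}
\end{Prop}
\begin{proof}
Fix $0<c<1$ with $(1+c)\ga<(1-c)\min\{2,p-1\}$, and put
\[
H=1+r+\max\{t,r\},\quad h=H^\ga,\quad g=c\,u_+^\ga,\quad X=hL+g\Lb.
\]
We have $H\geq2r$ and $H\geq v_+\geq u_+$. Also $LH=2$, $\Lb H\leq0$, $Lu_+=0$ and $|\Lb u_+|=2$ almost everywhere. Hence
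\begin{equation}
\label{eq:hg}
g\leq ch,\quad Lg=0,\quad \Lb h\leq0,\quad Lh+\Lb g\leq2(1+c)\ga H^{\ga-1}\leq(1+c)\ga\,\frac hr.
\end{equation}

For $r>0$, the function $\psi=r\phi$ satisfies
\[
L\Lb\psi-\divs\nabb\psi+r^{1-p}|\psi|^{p-1}\psi=0.
\]
Let
\[
P=\frac12|\nabb\psi|^2+\frac{r^2|\phi|^{p+1}}{p+1}=\frac{r^{-2}}{2}|\nabla_{\mathbb S^2}\psi|^2+\frac{r^{1-p}}{p+1}|\psi|^{p+1}.
\]
Multiplying the equation by $X\psi$ and using $Lr=1$, $\Lb r=-1$ and $Lg=0$, we obtain
\begin{equation}
\label{eq:id}
\Lb\Big(\frac h2|L\psi|^2+gP\Big)+L\Big(\frac g2|\Lb\psi|^2+hP\Big)-\divs(X\psi\,\nabb\psi)=-K,
\end{equation}
where
\[
K=-\frac{\Lb h}{2}|L\psi|^2+\frac{B_2}{2}|\nabb\psi|^2+B_{p-1}\frac{r^2|\phi|^{p+1}}{p+1},\qquad B_\nu=\nu\,\frac{h-g}{r}-Lh-\Lb g.
\]
By \eqref{eq:hg} and the choice of $c$, both $B_2$ and $B_{p-1}$ are $\gtrsim h/r\geq v_+^{\ga-1}$. Thus
\begin{equation}
\label{eq:bulk}
r^{-2}K\gtrsim v_+^{\ga-1}|\phi|^{p+1}.
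\end{equation}

In Cartesian form, \eqref{eq:id} says that $\pa_t(r^{-2}e)+\operatorname{div}_x(r^{-2}j)=-r^{-2}K$, with
\[
e=\frac h2|L\psi|^2+\frac g2|\Lb\psi|^2+(h+g)P,\qquad
j=\Big(\frac g2|\Lb\psi|^2-\frac h2|L\psi|^2+(h-g)P\Big)\om-X\psi\,\nabb\psi.
\]
These are locally Lipschitz for $r>0$, so the divergence theorem on $\J\cap\{r>\ep\}$ gives
\begin{equation}
\label{eq:Stokes}
\int_{\N\cap\{r>\ep\}}\frac{e+j\cdot n}{r^2}\,dx+\iint_{\J\cap\{r>\ep\}}\frac{K}{r^2}\,dxdt
\leq\int_{\{t=0\}}\frac{e}{r^2}\,dx+\int_{\J\cap\{r=\ep\}}j\cdot\om\,d\om dt.
\end{equation}
The first term on the right is $\les\cE_{0,\ga}$ by \eqref{eq:Hardy}. On $r=\ep$ we have $L\psi=\phi+O(\ep)$, $\Lb\psi=-\phi+O(\ep)$ and $P=O(\ep^2)$. Hence $j\cdot\om=-\frac12(h-g)\phi^2+O(\ep)$, and the last term has nonpositive upper limit as $\ep\to0$.

On the cone,
\begin{align*}
e+j\cdot n={}&h\Big(\frac{1-\tau}{2}|L\psi|^2+(1+\tau)P-L\psi\;n\cdot\nabb\psi\Big)\\
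&+g\Big(\frac{1+\tau}{2}|\Lb\psi|^2+(1-\tau)P-\Lb\psi\;n\cdot\nabb\psi\Big).
\end{align*}
Since $|n\cdot\nabb\psi|\leq\sqrt{(1-\tau)(1+\tau)}\,|\nabb\psi|$, the quadratic terms in each bracket have a nonnegative sum. Therefore
\[
\frac{e+j\cdot n}{r^2}\geq\big((1+\tau)h+(1-\tau)g\big)\frac{|\phi|^{p+1}}{p+1}\gtrsim\frac W\rho|\phi|^{p+1}.
\]
Insert this and \eqref{eq:bulk} into \eqref{eq:Stokes}, and let $\ep\to0$.
\end{proof}

\section{An integration lemma on backward light cones}
\label{sec:int}

\begin{Lem}
\label{lem:int}
Let $0\leq b\leq a\leq1$ and $\frac{p-1}{2}<k<2$. Put $\delta=\frac{k(\ga+1)}{2}-1$ and assume that
\begin{equation}
\label{eq:cond}
a(2k+1-p)<\delta,\qquad b(k+1)<1+\delta.
\end{equation}
Then $w=v_+^{-a}u_+^{-b}$ satisfies, for every $q=(t_0,x_0)$ with $t_0\geq0$ and $x_0\neq0$,
\[
\int_{\N}W^{-k}w^{p-k}\,d\mu\les w(q)^{k+1}.
\]
\end{Lem}
\begin{proof}
Let $r_0,u_0,v_0,U,V$ be the values of $r,u,v,u_+,v_+$ at $q$.

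\emph{Coordinates on the cone.} The triangle with vertices $0,x,x_0$ has sides $r,\rho,r_0$. Define
\[
\si=r+\rho-r_0\geq0,\qquad s=\frac{r-\rho+r_0}{2r_0}\in[0,1],\qquad \ell=r+\rho+r_0=\si+2r_0.
\]
If $\vartheta$ is the angle of rotation about the line through $0$ and $x_0$, then $dx=r_0^{-1}r\rho\,dr\,d\rho\,d\vartheta$. Since $t=t_0-\rho$ on $\N$, we find
\begin{equation}
\label{eq:coord}
d\mu=r\,d\si\,ds\,d\vartheta,\qquad u=u_0-\si,\qquad v=(1-s)u_0+sv_0,\qquad \ell=v_0-u.
\end{equation}
As $t\geq0$, we have $-v\leq u\leq u_0\leq v\leq v_0$. In particular $|u_0|\leq v$, so that $\si\leq2v$ and $sv_0\leq2v$. We shall use
\begin{equation}
\label{eq:elem}
\si\leq2v_+,\qquad \tfrac12(1+sV)\leq v_+\leq V,\qquad u_+\geq|U-\si|,\qquad \frac{\ell}{r}\geq\frac{V}{v_+}.
\end{equation}
The third inequality holds because $|u_0-\si|\geq\big||u_0|-\si\big|$. The fourth holds because $r\leq v_+$ and $\ell=2r+V-v_+$.

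\emph{Two lower bounds for $W$.} The law of cosines, $r_0^2=r^2+\rho^2-2r\rho\tau$, gives $(1+\tau)\rho=\frac{\si\ell}{2r}$. Hence by \eqref{eq:elem}
\begin{equation}
\label{eq:W1}
W\gtrsim Vv_+^{\ga-1}\si.
\end{equation}
Since $V\geq\rho$ and $2v_+\geq\si$, this implies $W\gtrsim\rho\si^\ga$. By its definition $W\geq2\rho u_+^\ga$, and $U\leq u_++\si$. Thus $W\gtrsim\rho(U+\si)^\ga$. Moreover $2\rho=\si+2r_0(1-s)\geq(1-s)\ell$, so \eqref{eq:elem} gives
\begin{equation}
\label{eq:W2}
W\gtrsim rVv_+^{-1}(1-s)(U+\si)^\ga.
\end{equation}
Take the geometric mean of \eqref{eq:W1} and \eqref{eq:W2}, and use $r^{1-k/2}\leq v_+^{1-k/2}$. The result is
\[
rW^{-k}\les V^{-k}\,v_+^{k-\delta}(1-s)^{-\frac k2}\cdot\si^{-\frac k2}(U+\si)^{-\frac{k\ga}{2}}.
\]

\emph{Separation of variables.} By \eqref{eq:coord}, $v$ depends only on $s$ and $u$ only on $\si$. So the integral in the lemma is $\les I_1I_2$, where
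\[
I_1=V^{-k}\int(1-s)^{-\frac k2}v_+^{k-\delta-a(p-k)}ds,\qquad
I_2=\int_0^\infty\si^{-\frac k2}(U+\si)^{-\frac{k\ga}{2}}u_+^{-b(p-k)}d\si,
\]
and $I_1$ is taken over those $s\in[0,1]$ that occur on $\N$.

Let $\eta=\delta-a(2k+1-p)>0$. The exponent of $v_+$ in $I_1$ equals $(1-a)(k+1)-1-\eta$. Hence \eqref{eq:elem} and $k<2$ give
\[
I_1\les V^{-k+(1-a)(k+1)}\int_0^1(1-s)^{-\frac k2}(1+sV)^{-1-\eta}ds\les V^{-k+(1-a)(k+1)-1}=V^{-a(k+1)}.
\]

Let $\theta=\max\{0,\,b(k+1)-\delta\}$. The second condition in \eqref{eq:cond} gives $\theta<1$. The first, together with $b\leq a$ and $2k+1-p>0$, gives $\delta>0$ and $\theta\leq b(p-k)$. So $u_+^{-b(p-k)}\leq u_+^{-\theta}\leq|U-\si|^{-\theta}$, and the substitution $\si=Uz$ yields
\[
I_2\leq U^{-\delta-\theta}\int_0^\infty z^{-\frac k2}(1+z)^{-\frac{k\ga}{2}}|1-z|^{-\theta}dz\les U^{-b(k+1)}.
\]
The last integral converges at $0$, $1$ and $\infty$ because $k<2$, $\theta<1$ and $\delta>0$, respectively. Since $w(q)=V^{-a}U^{-b}$, the lemma follows.
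\end{proof}

\section{Decay of the solution and proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first choose exponents to which Lemma \ref{lem:int} applies.
\begin{itemize}
\item[1.] If $(p-1)(\ga+1)>4$, take $a=1$ and $b=\frac{\ga-1}{2}$. At $k=\frac{p-1}{2}$ the conditions \eqref{eq:cond} become $(p-1)(\ga+1)>4$ and $\ga<p$. So they hold for $k$ slightly larger than $\frac{p-1}{2}$.
\item[2.] If $(p-1)(\ga+1)\leq4$, then $\frac{\ga}{5-p}\leq\frac{\ga+1}{4}$. Take $a=b=\beta<\frac{\ga+1}{4}<1$. At $k=2$ the conditions \eqref{eq:cond} become $(5-p)\beta<\ga$ and $3\beta<\ga+1$. So they hold for $k$ slightly smaller than $2$.
\end{itemize}
In both cases the theorem asserts that $|\phi|\leq C\sqrt{\cE_{1,\ga}}\,w$. In both cases $a\leq1$ and $a+b\leq\frac{\ga+1}{2}$, so Lemma \ref{lem:lin} gives $|\phi^{lin}|\les\sqrt{\cE_{1,\ga}}\,w$.

\smallskip
\emph{Step 1: smooth, compactly supported data.} Fix $T<T_*$ and let
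\[
M=\sup_{[0,T]\times\R^3}\frac{|\phi|}{w}<\infty.
\]
For $q$ in this strip with $x_0\neq0$, H\"older's inequality, Proposition \ref{prop:flux} and Lemma \ref{lem:int} give
\begin{align*}
\int_{\N}|\phi|^pd\mu&\leq\Big(\int_{\N}W|\phi|^{p+1}d\mu\Big)^{\frac k{k+1}}\Big(\int_{\N}W^{-k}|\phi|^{p-k}d\mu\Big)^{\frac1{k+1}}\\
&\les\cE_{0,\ga}^{\frac k{k+1}}M^{\frac{p-k}{k+1}}\,w(q).
\end{align*}
By \eqref{eq:rep}, and by continuity at $x_0=0$,
\[
M\les\sqrt{\cE_{1,\ga}}+\cE_{0,\ga}^{\frac k{k+1}}M^{\frac{p-k}{k+1}}.
\]
The power of $M$ on the right is less than $1$, since $k>\frac{p-1}{2}$. It follows that $M\les\sqrt{\cE_{1,\ga}}+\cE_{0,\ga}^N$ with $N=\frac{k}{2k+1-p}>\frac12$. As $\cE_{0,\ga}\leq\cE_{1,\ga}$, we conclude that
\begin{equation}
\label{eq:final}
|\phi|\les\big(1+\cE_{0,\ga}^{N-\frac12}\big)\sqrt{\cE_{1,\ga}}\;w.
\end{equation}
This bound is independent of $T$. Hence $T_*=\infty$, and \eqref{eq:final} holds for all $t\geq0$.

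\smallskip
\emph{Step 2: general data.} Using \eqref{eq:Hardy}, we cut off and mollify the data to obtain $C_c^\infty$ data converging to $(\phi_0,\phi_1)$ in each of the weighted norms that make up $\cE_{1,\ga}$. The corresponding free waves converge uniformly by Lemma \ref{lem:lin}. The corresponding solutions $\phi^{(m)}$ are uniformly bounded by \eqref{eq:final}. So \eqref{eq:rep} shows that $D(t)=\|(\phi^{(m)}-\phi^{(m')})(t)\|_{L^\infty}$ satisfies
\[
D(t)\leq o(1)+C\int_0^t(t-t')D(t')\,dt'\qquad\text{as } m,m'\to\infty,
\]
with $C$ independent of $m$ and $m'$. By Gronwall's inequality, $\phi^{(m)}$ converges uniformly on every strip $[0,T]\times\R^3$. The limit is a global solution, has finite energy by lower semicontinuity, and satisfies \eqref{eq:final}. This proves Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:scattering}]
We argue as in \cite[Section 6]{Yang}, with the improved rate. Letting $t_0\to\infty$ in \eqref{eq:flux}, and using Fatou's lemma for general data, we get
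\[
\int_0^\infty\!\!\int_{\R^3}(1+t)^{\ga-1}|\phi|^{p+1}dxdt<\infty.
\]
Theorem \ref{thm:main} gives $|\phi|\leq C(1+t)^{-a}$ with $(p-1)a+\ga>2$. Indeed $a=1$ in the first case. In the second, $(p-1)a+\ga$ can be taken arbitrarily close to $\frac{4\ga}{5-p}>2$. The Cauchy--Schwarz inequality now gives
\[
\Big(\int_0^\infty\|\phi(t)\|_{L^{2p}}^p\,dt\Big)^2\leq C\int_0^\infty(1+t)^{1-\ga-(p-1)a}dt\int_0^\infty\!\!\int_{\R^3}(1+t)^{\ga-1}|\phi|^{p+1}dxdt<\infty.
\]
Thus $\Box\phi\in L^1_tL^2_x$, and Duhamel's formula with the linear energy estimate yields scattering in $\dot H^1\times L^2$. Finally, for $\frac73<p<5$ there is a $\ga$ with $\max\{1,\frac{5-p}{2}\}<\ga<\min\{2,p-1\}$, and then $\cE_{1,\ga}\leq\cE_{1,p-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
R.~Bieli and N.~Szpak.
\newblock Large data pointwise decay for defocusing semilinear wave equations.
\newblock arXiv:1002.3623.

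\bibitem{DR}
M.~Dafermos and I.~Rodnianski.
\newblock A new physical-space approach to decay for the wave equation with applications to black hole spacetimes.
\newblock In {\em XVIth International Congress on Mathematical Physics}, pages 421--432. World Scientific, 2010.

\bibitem{EM}
D.~Eardley and V.~Moncrief.
\newblock The global existence of Yang--Mills--Higgs fields in 4-dimensional Minkowski space. I, II.
\newblock {\em Comm. Math. Phys.}, 83:171--191, 193--212, 1982.

\bibitem{John}
F.~John.
\newblock Blow-up of solutions of nonlinear wave equations in three space dimensions.
\newblock {\em Manuscripta Math.}, 28:235--268, 1979.

\bibitem{Jorgens}
K.~J\"orgens.
\newblock Das Anfangswertproblem im Grossen f\"ur eine Klasse nichtlinearer Wellengleichungen.
\newblock {\em Math. Z.}, 77:295--308, 1961.

\bibitem{LS}
H.~Lindblad and J.~Sterbenz.
\newblock Global stability for charged-scalar fields on Minkowski space.
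\newblock {\em Int. Math. Res. Pap.}, Art. ID 52976, 2006.

\bibitem{Pecher}
H.~Pecher.
\newblock Decay of solutions of nonlinear wave equations in three space dimensions.
\newblock {\em J. Funct. Anal.}, 46:221--229, 1982.

\bibitem{Shen}
R.~Shen.
\newblock Inward/outward energy theory of non-radial solutions to 3D semi-linear wave equation.
\newblock arXiv:1910.09805.

\bibitem{Sogge}
C.~D. Sogge.
\newblock {\em Lectures on Non-Linear Wave Equations}.
\newblock Second edition, International Press, 2008.

\bibitem{Strauss}
W.~Strauss.
\newblock Decay and asymptotics for $\Box u=F(u)$.
\newblock {\em J. Funct. Anal.}, 2:409--457, 1968.

\bibitem{Wahl}
W.~von Wahl.
\newblock Some decay-estimates for nonlinear wave equations.
\newblock {\em J. Funct. Anal.}, 9:490--495, 1972.

\bibitem{WY}
D.~Wei and S.~Yang.
\newblock On the defocusing semilinear wave equations in three space dimension with small power.
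\newblock arXiv:2104.11419.

\bibitem{Yang2}
S.~Yang.
\newblock Global behaviors of defocusing semilinear wave equations.
\newblock arXiv:1908.00606.

\bibitem{Yang}
S.~Yang.
\newblock Pointwise decay for semilinear wave equations in $\mathbb{R}^{1+3}$.
\newblock arXiv:1908.00607.

\end{thebibliography}

\end{document}
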